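\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bk{{\Bbbk}}
\newcommand\bP{{\mathbb P}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cX{{\mathcal X}}
\newcommand\cR{{\mathcal R}}
\newcommand\one{{\mathbf 1}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Conv{\operatorname{Conv}}

\title{Self-dual toric varieties and the algebra generated by a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the closure of a torus orbit in a projective space over an
algebraically closed field of characteristic $0$. We give a short,
self-contained proof of the theorem of Bourel, Dickenstein and Rittatore that
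decides whether $X$ is self-dual. It uses no tropical geometry and no equations
for $X$. It rests on one observation: the cone over $X$ is closed under
coordinatewise products, so together with a line through $(1,\dots,1)$ it
contains the algebra which that line generates. We also obtain the list of
smooth self-dual toric varieties without induction.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The hyperplanes tangent to a projective variety $X\subset\bP(V)$ at its smooth
points sweep out, after closure, a second variety $X^*\subset\bP(V^\vee)$, the
dual of $X$ \cite{GKZ}. One calls $X$ \emph{self-dual} when some linear
isomorphism carries $X$ onto $X^*$. Since $X^*$ is usually a hypersurface, this
seldom happens in higher codimension.

Let $T$ be a torus over an algebraically closed field $\bk$ of characteristic
$0$, and let $X_A$ be the projective toric variety defined by a configuration
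$A$ of weights of $T$. Bourel, Dickenstein and Rittatore \cite{BDR} found all
the $A$ for which $X_A$ is self-dual. If $A$ is not a pyramid, self-duality is
equivalent to $\dim X_A=\dim X_A^*$ (Theorem~\ref{thm:orbit}), and it holds
exactly when \emph{the vectors of the Gale dual of $A$ lying on any given line
through the origin add up to zero} (Theorem~\ref{thm:gale}). The latter
condition can also be read on the faces of $A$ (Theorem~\ref{thm:faces}). For
an arbitrary configuration one must in addition compare the linear spans of
$X_A$ and $X_A^*$ (Theorem~\ref{thm:general} and Corollary~\ref{cor:all}). The
purpose of this note is to give a simpler proof of this characterization, in
all of these forms.

The substance of the theorem is the Gale dual criterion. In
\cite[Theorem~4.4]{BDR} it is deduced from the tropical formula for
$\dim X_A^*$ of \cite{DFS}. The simplest earlier proof that we know is the one
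of Dickenstein and Piene \cite[Theorem~3.4]{DP}, which covers higher order
duals as well and develops \cite[Remark~4.3]{BDR}. There a parameterization of
$X_A^*$ is substituted into the binomial equations of an orbit closure. One
implication comes from matching irreducible factors in the resulting
multivariate identities, and the other from computing the constants in them.
The dimension of $X_A^*$ can also be obtained from the general descriptions of
the dual defect in \cite{CD,FI,Se}, whose proofs are considerably longer. Thoma
and Vladoiu \cite{TV} take the criterion as their starting point in order to
list the self-dual configurations.

We work instead with the coordinatewise product of $\bk^n$, under which the
cone $Y$ over $X_A$ is closed. A polynomial in one variable is a product of
linear factors. So if $Y$ contains $v-a\one$ for every scalar $a$, where
$\one=(1,\dots,1)$, then it contains the whole algebra $\bk[v]$
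(Lemma~\ref{lem:line}). Self-duality asks that $Y$ contain a certain linear
space, and this space lies between such a line and its algebra. Both
implications of the criterion follow together, with no computation.

The ingredients have precedents. The reduction to a linear space
(Theorem~\ref{thm:orbit}) is the argument of \cite{BDR}, repeated here for
completeness. Theorem~\ref{thm:general} uses their decomposition of $X_A$ as a
join, which we write as a product of cones and dualize directly. The first step
of Lemma~\ref{lem:line} is a variant of the observation of Bocci, Carlini and
Kileel \cite{BCK} that the Hadamard powers of a general line are linear spaces.
Its conclusion is in essence the case of lines in the description of linear
subspaces of toric varieties by Cayley structures, due to Ilten and Zotine
\cite{IZ} and to Furukawa and Ito \cite[Section~3]{FI}. None of these results
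is assumed below.

The smooth non linear self-dual toric varieties are the conic and the Segre
varieties $\bP^1\times\bP^c$ \cite[Theorem~5.8]{BDR}; for smooth varieties that
need not be toric, see \cite{Ein,Fe}. The proof in \cite{BDR} is an induction
on the codimension, preceded by a study of the faces of $A$ and their interior
points. We replace it by an inspection of the signs of the Gale dual at a
vertex (Theorem~\ref{thm:smooth}).

Section~\ref{sec:prelim} fixes the notation and computes $X_A^*$.
Section~\ref{sec:orbits} contains the criteria involving orbits and dimensions,
and Section~\ref{sec:comb} the combinatorial ones, which complete the proof.
The smooth case is treated in Section~\ref{sec:smooth}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Tori and coordinatewise products}

We regard $\bk^n$ as an algebra under the coordinatewise product, with identity
$\one$ and group of units $(\bk^*)^n$. For $C\subset\{1,\dots,n\}$, let $e_C$
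be the vector equal to $1$ on $C$ and to $0$ elsewhere.

A \emph{configuration} is a sequence $A=(\lambda_1,\dots,\lambda_n)$ in the
character lattice $\cX(T)$; repetitions are allowed. Put
\[
H_A=\bigl\{(s\lambda_1(t),\dots,s\lambda_n(t)) : s\in\bk^*,\ t\in T\bigr\},
\qquad Y_A=\overline{H_A}\subset\bk^n .
\]
Then $Y_A$ is an irreducible cone, and $X_A\subset\bP^{n-1}$ is its
projectivization. Let $W\subset\bk^n$ be the space of vectors
$(\ell(\lambda_1),\dots,\ell(\lambda_n))$, where $\ell$ runs over the affine
functions on $\cX(T)\otimes\bk$. We write $H=H_A$ and $Y=Y_A$ when $A$ is
understood. The following facts are standard.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item $Y$ contains $\bk\one$ and is closed under products.
\item Each $h\in H$ is a smooth point of $Y$, with $T_hY=hW$, and $H$ is open
in $Y$.
\item $H$ is generated by the points $s^w=(s^{w_1},\dots,s^{w_n})$, with
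$s\in\bk^*$ and $w\in W\cap\bZ^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
As the image of a homomorphism $\varphi:\bk^*\times T\to(\bk^*)^n$, the set $H$
is a closed subgroup of $(\bk^*)^n$, and it contains $\bk^*\one$. Passing to
closures gives (1). Moreover $H=Y\cap(\bk^*)^n$ is smooth and open in $Y$. In
characteristic $0$ its tangent space at $\one$ is the image of $d\varphi$,
namely $W$. This gives (2).

The one-parameter subgroups of $\bk^*\times T$ generate it, and their images
are the maps $s\mapsto s^w$ for $w$ in a lattice spanning $W$. Every
$w\in W\cap\bZ^n$ has a positive multiple in this lattice, and we can extract
roots in $\bk^*$. This gives (3).
\end{proof}

\subsection{Relations, Gale duals and pyramids}

The lattice of affine relations of $A$ is
\[
\cR_A=\bigl\{u\in\bZ^n : \textstyle\sum u_i=0,\ \sum u_i\lambda_i=0\bigr\}.
\]
Its span $R\subset\bk^n$ equals $W^\perp$ for the standard pairing, by which we
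identify $\bk^n$ with its dual. By Lemma~\ref{lem:basic}, $\cR_A$ determines
$X_A$, and its rank $c$ is the codimension of $X_A$.

\begin{definition}
The \emph{Gale dual} of $A$ is the sequence $b_1,\dots,b_n$ of coordinate
forms $b_i(u)=u_i$ in $\Hom(\cR_A,\bZ)\cong\bZ^c$. Concretely, the $b_i$ are
the rows of a matrix whose columns are a basis of $\cR_A$. We also view them as
linear forms on $R$.
\end{definition}

Since $W=R^\perp$, for every $C\subset\{1,\dots,n\}$ we have
\begin{equation}\label{eq:gale}
e_C\in W\quad\Longleftrightarrow\quad\sum_{i\in C}b_i=0 .
\end{equation}

\begin{definition}
We call $\lambda_i$ an \emph{apex} of $A$ if $e_{\{i\}}\in W$, that is, if
$b_i=0$. A configuration with no apex is \emph{non pyramidal}.
\end{definition}

A $\bk$-vector space is not a finite union of proper subspaces, so $A$ is non
pyramidal if and only if $R$ contains a unit of $\bk^n$.

\subsection{The dual cone}

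For an irreducible closed cone $Z\subset\bk^n$, let $Z^*$ be the closure of the
union of the spaces $(T_zZ)^\perp$, for $z$ a smooth point of $Z$. It is the
cone over the dual variety of $\bP(Z)$, where $\bP(\{0\})=\emptyset$ has
dimension $-1$. The spaces $(T_zZ)^\perp$ form a vector bundle over an
irreducible base. Hence $Z^*$ is irreducible, and $z$ may be restricted to any
dense open set of smooth points. It is immediate that
$(Z_1\times Z_2)^*=Z_1^*\times Z_2^*$, and that $Z^*=Z^\perp$ if $Z$ is linear.

Since $(hW)^\perp=h^{-1}R$, Lemma~\ref{lem:basic}(2) yields the familiar
description (compare \cite[Proposition~4.1]{DFS})
\begin{equation}\label{eq:dual}
Y^*=\overline{HR}.
\end{equation}

\section{Self-duality in terms of orbits}
\label{sec:orbits}

\subsection{The non pyramidal case}

For a unit $p$, multiplication by $p$ is a linear automorphism of $\bk^n$, and
$pY$ is the cone over the closure of the orbit of $[p]$.

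\begin{theorem}[{\cite[Theorems~3.2 and~3.3]{BDR}}]\label{thm:orbit}
Let $A$ be non pyramidal and let $p\in R$ be any unit. Then these four
conditions are equivalent:
\begin{enumerate}
\item $X_A$ is self-dual;
\item $\dim X_A=\dim X_A^*$;
\item $Y^*=pY$;
\item $R\subset pY$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:dual}, the irreducible variety $Y^*$ contains $pY$. Hence
$(2)\Rightarrow(3)$, and $(3)\Rightarrow(1)\Rightarrow(2)$ is clear. As $pY$ is
closed and stable under $H$, \eqref{eq:dual} also gives
$(3)\Leftrightarrow(4)$.
\end{proof}

\subsection{Arbitrary orbit closures}
\label{sec:general}

Let $V$ be a finite dimensional $T$-module and let $X\subset\bP(V)$ be the
closure of the orbit of a point $[x]$. Let $A'$ be the set of weights in which
$x$ has a non zero component, and put $m=\dim V-|A'|$. When $X=X_A$, we get
$A'$ by deleting repetitions from $A$, and $m$ counts the deleted terms. Let
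$r$ be the number of apexes of $A'$, and let $D$ be what remains of $A'$ after
removing them. No relation involves an apex, so $D$ has the same relations as
$A'$, and it is either empty or non pyramidal.

\begin{theorem}[{\cite[Theorems~3.7 and~3.8]{BDR}}]\label{thm:general}
With this notation, these three conditions are equivalent:
\begin{enumerate}
\item $X$ is self-dual;
\item $X$ and $X^*$ have equal dimensions, and so do their linear spans;
\item $m=r$, and either $D$ is empty or $X_D$ is self-dual.
\end{enumerate}
\end{theorem}

\begin{proof}
Complete the non zero weight components of $x$ to a basis of $V$. By
Lemma~\ref{lem:basic}(3), $H_{A'}$ contains all rescalings of the coordinate of
an apex, so $H_{A'}=(\bk^*)^r\times H_D$. The cones over $X$ and $X^*$ are
therefore
\[
\{0\}^m\times\bk^r\times Y_D
\qquad\text{and}\qquad
\bk^m\times\{0\}^r\times Y_D^*,
\]
where the last factors are absent if $D$ is empty. Otherwise $Y_D$ spans
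$\bk^{|D|}$, because distinct characters are linearly independent, and so does
$Y_D^*$, which contains $pY_D$ for a unit $p$. Thus the spans of $X$ and $X^*$
have codimensions $m$ and $r$.

If (2) holds, we get $m=r$ and then $\dim Y_D=\dim Y_D^*$, so (3) follows from
Theorem~\ref{thm:orbit}. If (3) holds, exchange the first two factors and map
$Y_D$ linearly onto $Y_D^*$ to obtain (1). Clearly (1) implies (2).
\end{proof}

\begin{remark}
In \cite[Theorem~3.8]{BDR} the weights are normalized to generate $\cX(T)$ and
to lie on an affine hyperplane missing $0$, and condition (3) is accompanied by
a splitting of $T$. That splitting is automatic. Every linear relation is then
affine and so involves no apex. Hence the apexes are a basis of a direct
complement of $\bZ D$ in $\cX(T)$.
\end{remark}

\section{Self-duality in combinatorial terms}
\label{sec:comb}

\subsection{The algebra generated by a line}

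The \emph{level sets} of $v\in\bk^n$ are the non empty sets $\{i: v_i=a\}$,
$a\in\bk$. By Lagrange interpolation, the algebra $\bk[v]\subset\bk^n$ of
polynomials in $v$ consists of all vectors that are constant on each level set.
So it has the basis $\{e_C\}$, where $C$ runs over the level sets.

\begin{lemma}\label{lem:line}
For every configuration $A$ and every $v\in\bk^n$,
\[
v+\bk\one\subset Y
\quad\Longleftrightarrow\quad
\bk[v]\subset Y
\quad\Longleftrightarrow\quad
\bk[v]\subset W .
\]
\end{lemma}

\begin{proof}
Each element of $\bk[v]$ is a product $a_0(v-a_1\one)\cdots(v-a_d\one)$ with
$a_j\in\bk$. So the first equivalence follows from Lemma~\ref{lem:basic}(1).

If the linear space $\bk[v]$ lies in $Y$, it lies in $T_{\one}Y=W$. Conversely,
if it lies in $W$, then $s^{e_C}\in H$ for every level set $C$ and every
$s\in\bk^*$, by Lemma~\ref{lem:basic}(3). These points generate the group of
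units of $\bk[v]$, which is dense in $\bk[v]$.
\end{proof}

\subsection{The Gale dual criterion}

When $A$ is non pyramidal, each $b_i$ spans a line. Grouping the indices $i$
according to this line, we partition $\{1,\dots,n\}$ into \emph{classes}.

\begin{theorem}[{\cite[Theorem~4.4]{BDR}}]\label{thm:gale}
For a non pyramidal configuration $A$, self-duality of $X_A$ is equivalent to
the vanishing of $\sum_{b_i\in L}b_i$ for all lines $L$ through the origin.
\end{theorem}

\begin{proof}
Fix a unit $p\in R$. The forms $b_i/p_i$ on $R$ all take the value $1$ at $p$,
so two of them coincide exactly when their indices are in the same class.
Choose $q\in R$ at which the distinct ones take distinct values, and set
$v=p^{-1}q$. The level sets of $v$ are then the classes, and every vector of
$p^{-1}R$ is constant on each class. Hence
\[
v+\bk\one\ \subset\ p^{-1}R\ \subset\ \bk[v].
\]
By Theorem~\ref{thm:orbit}, $X_A$ is self-dual if and only if the middle term
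lies in $Y$. By Lemma~\ref{lem:line}, this happens if and only if
$\bk[v]\subset W$, that is, $e_C\in W$ for every class $C$. Now apply
\eqref{eq:gale}.
\end{proof}

Apexes only add zero vectors to the Gale dual, so Theorems~\ref{thm:general}
and~\ref{thm:gale} together settle every case.

\begin{corollary}\label{cor:all}
An orbit closure $X$ as in \S\ref{sec:general} is self-dual if and only if the
Gale dual of $A'$ has exactly $\dim V-|A'|$ zero terms, and its terms on each
line through the origin add up to zero. \qed
\end{corollary}

\subsection{The criterion in terms of faces}

\begin{definition}
A \emph{circuit} is a non zero relation with minimal support. Two terms of $A$
are \emph{coparallel} if the same circuits involve them. A subconfiguration $C$
is a \emph{parallel face complement} if some real affine function equals $1$ on
$C$ and $0$ on the rest of $A$, so that the two parts lie on distinct parallel
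hyperplanes. We allow $C=A$.
\end{definition}

\begin{theorem}[{\cite[Theorem~4.16]{BDR}}]\label{thm:faces}
For a non pyramidal configuration $A$, self-duality of $X_A$ is equivalent to
all coparallelism classes being parallel face complements.
\end{theorem}

\begin{proof}
If $b_i$ and $b_j$ are proportional, they vanish on the same relations, so
$\lambda_i$ and $\lambda_j$ are coparallel. If they are not, some relation has
$u_i=0\neq u_j$. Then so does some circuit, because the relations with $u_i=0$
are spanned by the circuits among them. Thus the coparallelism classes are the
classes defined above.

A rational linear system is solvable over $\mathbb R$ if and only if it is
solvable over $\bk$. So a class $C$ is a parallel face complement if and only
if $e_C\in W$, and we conclude by \eqref{eq:gale} and Theorem~\ref{thm:gale}.
\end{proof}

\section{Smooth self-dual toric varieties}
\label{sec:smooth}

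We begin with the varieties that will make up the list.

\begin{example}\label{ex:segre}
The conic $x_1x_2=x_3^2$ has Gale dual $1,1,-2$. For $c\geq1$, the Segre
variety $\bP^1\times\bP^c\subset\bP^{2c+1}$ has as relations the vectors
$(u,-u)$ with $u\in\bZ^{c+1}$ and $\sum u_j=0$. Its Gale dual is therefore
$\pm\beta_0,\dots,\pm\beta_c$, where $\beta_1,\dots,\beta_c$ is a basis of
$\bZ^c$ and $\beta_0+\dots+\beta_c=0$. All these varieties are self-dual by
Theorem~\ref{thm:gale}.
\end{example}

Smoothness forces a rigid pattern of signs on the Gale dual.

\begin{lemma}\label{lem:vertex}
Suppose that $A$ has no repetitions and that $X_A$ is smooth, and let
$\lambda_i$ be a vertex of $\Conv(A)$. Then $\bZ^c$ has a basis of the form
$(b_j)_{j\in J}$, with $i\notin J$, in which all coordinates of $b_i$ are
positive and no $b_s$ with $s\notin J\cup\{i\}$ has a positive coordinate.
\end{lemma}

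\begin{proof}
The chart $x_i\neq0$ of $X_A$ has coordinate ring $\bk[\Gamma]$, where $\Gamma$
is the monoid generated by the differences $\lambda_l-\lambda_i$. As
$\lambda_i$ is a vertex, some integral linear form is positive on
$\Gamma\setminus\{0\}$. Hence $\Gamma\setminus\{0\}$ spans a maximal ideal
$\mathfrak m$, and $\Gamma$ is generated by its indecomposable elements, say
$\lambda_s-\lambda_i$ for $s\in S$. These give a basis of
$\mathfrak m/\mathfrak m^2$, so $|S|=\dim X_A=n-1-c$.

Let $J$ consist of the $c$ indices outside $S\cup\{i\}$. For $j\in J$ write
$\lambda_j-\lambda_i=\sum_{s\in S}a_{js}(\lambda_s-\lambda_i)$ with integers
$a_{js}\geq0$. Since the weights are distinct, $\sum_sa_{js}\geq2$. The $c$
relations
\[
\lambda_j+\Bigl(\sum_{s\in S}a_{js}-1\Bigr)\lambda_i
-\sum_{s\in S}a_{js}\lambda_s=0,\qquad j\in J,
\]
restrict to the standard basis of $\bZ^J$, so they are a basis of the rank $c$
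lattice $\cR_A$. The dual basis is $(b_j)_{j\in J}$, and the displayed
coefficients are the coordinates of the Gale vectors in it.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.8]{BDR}}]\label{thm:smooth}
An orbit closure $X\subset\bP(V)$ which is smooth, non linear and self-dual is
projectively equivalent to one of the varieties in Example~\ref{ex:segre}.
\end{theorem}

\begin{proof}
The cone over $X$ is $\{0\}^m\times\bk^r\times Y_D$, and the non linear cone
$Y_D$ is singular at $0$. So smoothness gives $r=0$, and then $m=0$ by
Theorem~\ref{thm:general}. Thus $X=X_A$, with $A$ non pyramidal and without
repetitions. Apply Lemma~\ref{lem:vertex} at a vertex $\lambda_i$.

Suppose that $c=1$. Then $\cR_A$ has a generator $u$ whose only positive
entries are $u_i$ and $u_j=1$. No multiple of $u$ expresses $\lambda_j$ as a
convex combination of the other weights, so $\lambda_j$ is also a vertex. The
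lemma applied at $\lambda_j$ gives $u_i=1$. The remaining entries are negative
with sum $-2$, so up to order $u=(1,1,-2)$ or $u=(1,1,-1,-1)$. These are the
conic and $\bP^1\times\bP^1$.

Suppose that $c\geq2$. The vectors of a class are non zero and add up to zero,
so one of them has a positive coordinate. Hence every class meets $J\cup\{i\}$.
As $b_i$ lies on no coordinate axis, there are exactly $c+1$ classes. For
$j\in J$, the other vectors in the class of $j$ are negative integer multiples
of $b_j$ with sum $-b_j$, so this class is the pair $\pm b_j$. In short, the
$c$ classes not containing $i$ are pairs of opposite vectors, and one vector
from each pair gives a basis of $\bZ^c$.

By Theorem~\ref{thm:faces}, every class is the set where some affine function
attains its maximum on $A$, and so contains a vertex. We may therefore take $i$
in any class. It follows that the Gale dual is $\pm\beta_0,\dots,\pm\beta_c$,
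and that any $c$ of the vectors $\beta_l$ form a basis of $\bZ^c$. By Cramer's
rule $\beta_0=\pm\beta_1\pm\dots\pm\beta_c$. After changing the signs of some
$\beta_l$, this is the Gale dual of $\bP^1\times\bP^c$. Since the Gale dual
determines $\cR_A$, it determines $X_A$.
\end{proof}

\end{document}
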